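\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\textup{d}}
\newcommand{\ont}{\int\limits_0^T\!\!\int\limits_\Omega}

\begin{document}

\title[Uniqueness for Trudinger's equation]{A short proof of uniqueness for sign-changing solutions to Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that sign-changing weak solutions to Trudinger's equation with time dependent $C^2$ boundary data are unique when $p\geq 2$. The time variable is not doubled, and no existence or regularity theory is used.
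\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy--Dirichlet problem for Trudinger's equation \cite{T},
\[
   \partial_t\bigl(\abs{u}^{p-2}u\bigr)\,=\,\div\bigl(\abs{\nabla u}^{p-2}\nabla u\bigr)
   \quad\text{in}\quad \Omega_T=\Omega\times(0,T),
\]
with boundary values $\psi$ and $p\geq2$. If two solutions possess the time derivative on the left as an integrable function, a classical argument of a few lines shows that they coincide. The definition of a weak solution does not provide this derivative, and that is the whole difficulty.

F. Otto \cite{O} proved uniqueness for time-independent lateral values by adapting Kru\v{z}kov's doubling of variables \cite{K}. Non-negative solutions are treated in \cite{LL,LPS}. For sign-changing solutions with time dependent data $\psi\in C^2(\overline{\Omega_T})$, uniqueness is a theorem of R.~Anttila, P.~Lindqvist and M.~Parviainen \cite[Theorem 4.1]{ALP}. They double the time variable to compare solutions whose boundary values are strictly separated, and then close the gap using the Galerkin solutions and the convergence theorem of \cite{LPS}. Anttila and Parviainen \cite{AP} have since found a second proof, which covers all $p>1$ and data that are suitably H\"older continuous in time. It also doubles the time variable, now with a Heaviside approximation whose width depends on the distance to $\partial\Omega$, and it balances a temporal error against a spatial one.

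We prove the theorem of \cite{ALP}, which is contained in Theorem~\ref{thm:main} below, by showing directly that \emph{every} weak solution has the missing time derivative. In \cite{ALP} this fact is a consequence of uniqueness; here it comes first. The idea is to test the equation with $u-v$, where $v$ is a time mollification of $u$ itself, chosen so that
\[
   u-v\,=\,h\,\partial_t(v-\psi).
\]
The left-hand side is an admissible test function, and the right-hand side produces a bound for $\partial_t v$ that is uniform in $h$. Only one solution and one time variable are involved. We need no auxiliary solutions, no maximum principle, no continuity of $u$ and no regularity of $\partial\Omega$. We do not recover the wider range of exponents or the H\"older data of \cite{AP}.

The tools are known. Lemma~\ref{lem:key} is a form of the integration by parts formula of H.~W.~Alt and S.~Luckhaus \cite{AL}, and inequalities of this type define the variational solutions of \cite{BDMS}. The mollification is the exponential one, see \cite{KL}. Inserting it into a variational inequality to obtain a time derivative is an idea of the variational theory, used by V.~B\"ogelein, F.~Duzaar and P.~Marcellini \cite{BDM} for equations linear in $\partial_tu$ with time-independent data; for the same comparison function in doubly non-linear problems, see for instance \cite{SSSS}. The resulting bound is the counterpart of the Galerkin estimate \cite[Theorem 5]{LPS}. Our observation is that such a bound can be proved for an arbitrary weak solution with time dependent data, which makes the rest of the machinery unnecessary.

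\section{Preliminaries}

Throughout, $\Omega\subset\R^n$ is a bounded open set, $2\leq p<\infty$ and $q=p/(p-1)$. We abbreviate $u(t)=u(\cdot,t)$, $z^+=\max\{z,0\}$ and
\[
   b(z)=\abs{z}^{p-2}z\quad(z\in\R),\qquad A(\xi)=\abs{\xi}^{p-2}\xi\quad(\xi\in\R^n).
\]
The field $A$ is monotone: $\langle A(\xi)-A(\eta),\xi-\eta\rangle\geq0$. Of the boundary values we require only that
\begin{equation}\label{eq:data}
   \psi,\ \partial_t\psi\,\in\,L^p(0,T;W^{1,p}(\Omega)).
\end{equation}
Every $\psi\in C^2(\overline{\Omega_T})$ qualifies. By \eqref{eq:data}, $\psi\in C([0,T];W^{1,p}(\Omega))$, and we put $\psi_0=\psi(0)$. The notion of solution is that of \cite{ALP}.

\begin{definition}\label{def:sol}
A function $u\in L^p(0,T;W^{1,p}(\Omega))$ is a \emph{weak solution with boundary values $\psi$} if
\begin{enumerate}
\item $u-\psi\in L^p(0,T;W^{1,p}_0(\Omega))$;
\item for all $\zeta\in C_0^\infty(\Omega_T)$,
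\[
   \ont\bigl(-b(u)\,\partial_t\zeta+\langle A(\nabla u),\nabla\zeta\rangle\bigr)\d x\d t\,=\,0;
\]
\item $b(u(t))-b(\psi(t))\to0$ in $L^1(\Omega)$ as $t\to0+$.
\end{enumerate}
\end{definition}

We shall use the equation in integrated form. Let $\varphi\in C_0^\infty(\Omega)$. By (2), the function $t\mapsto\int_\Omega b(u(t))\varphi\d x$ has the weak derivative $-\int_\Omega\langle A(\nabla u(t)),\nabla\varphi\rangle\d x$, and by (3) its initial value is $\int_\Omega b(\psi_0)\varphi\d x$. Therefore
\begin{equation}\label{eq:integrated}
   \int\limits_\Omega\bigl(b(u(t))-b(\psi_0)\bigr)\varphi\d x
   +\int\limits_0^t\!\!\int\limits_\Omega\langle A(\nabla u),\nabla\varphi\rangle\d x\d s\,=\,0
\end{equation}
for almost every $t$. Letting $\varphi$ run through a countable dense set, we see that, outside one null set of times, \eqref{eq:integrated} holds for all $\varphi\in W^{1,p}_0(\Omega)$.

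\section{The time derivative}\label{sec:time}

The aim of this section is the following result.

\begin{theorem}[\textsf{Time Derivative}]\label{thm:time}
Let $\psi$ satisfy \eqref{eq:data}. Every weak solution $u$ with boundary values $\psi$ has the Sobolev derivatives
\[
   \partial_t\bigl(\abs{u}^{p-2}u\bigr)\in L^q(\Omega_T)
   \quad\text{and}\quad
   \partial_t\bigl(\abs{u}^{\frac{p-2}{2}}u\bigr)\in L^2(\Omega_T).
\]
\end{theorem}

We first record what testing with $u-v$ gives when $v$ is differentiable in time and has the same boundary values as $u$.

\begin{lemma}[\textsf{Variational Inequality}]\label{lem:key}
Let $u$ and $\psi$ be as in Theorem~\ref{thm:time}. Suppose that $v$ satisfies \eqref{eq:data}, $v-\psi\in L^p(0,T;W^{1,p}_0(\Omega))$ and $v(0)=\psi_0$. Then
\begin{equation}\label{eq:key}
   \ont\Bigl(\bigl(b(u)-b(v)\bigr)\partial_tv+\langle A(\nabla u),\nabla u-\nabla v\rangle\Bigr)\d x\d t\,\leq\,0.
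\end{equation}
\end{lemma}

\begin{proof}
Put $u(t)=v(t)=\psi_0$ for $t\leq0$. For $0<\tau<T$, write
\[
   \bar u(t)=u(t-\tau),\quad \bar v(t)=v(t-\tau),\quad
   A_\tau(t)=\frac1\tau\int\limits_{(t-\tau)^+}^tA(\nabla u(s))\d s.
\]
Subtract \eqref{eq:integrated} at time $(t-\tau)^+$ from \eqref{eq:integrated} at time $t$, choose $\varphi=u(t)-v(t)$ and integrate in $t$. This gives
\begin{equation}\label{eq:steklov}
   \ont\Bigl(\frac{b(u)-b(\bar u)}{\tau}\,(u-v)+\langle A_\tau,\nabla u-\nabla v\rangle\Bigr)\d x\d t\,=\,0.
\end{equation}
By Young's inequality, the function
\[
   D(y,z)=\tfrac1q\abs{y}^p+\tfrac1p\abs{z}^p-b(y)z
\]
is non-negative, and $D(y,y)=0$. Expanding both sides verifies the identity
\begin{align*}
   \bigl(b(u)-b(\bar u)\bigr)(u-v)\,=\,{}&\bigl(b(\bar u)-b(v)\bigr)(v-\bar v)\\
   &+\bigl[D(u,v)-D(\bar u,\bar v)\bigr]+D(\bar u,u)+D(v,\bar v).
\end{align*}
The integral of the second line over $\Omega_T$ is non-negative, because the bracket telescopes to $\int_{T-\tau}^T\int_\Omega D(u,v)\d x\d t$. Hence \eqref{eq:steklov} implies
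\[
   \ont\Bigl(\bigl(b(\bar u)-b(v)\bigr)\frac{v-\bar v}{\tau}+\langle A_\tau,\nabla u-\nabla v\rangle\Bigr)\d x\d t\,\leq\,0.
\]
As $\tau\to0$, we have $b(\bar u)\to b(u)$ and $A_\tau\to A(\nabla u)$ in $L^q(\Omega_T)$, while $(v-\bar v)/\tau\to\partial_tv$ in $L^p(\Omega_T)$. This yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
For $h>0$ define
\[
   v(t)\,=\,v_h(t)\,=\,\psi(t)+\frac1h\int\limits_0^te^{(s-t)/h}\bigl(u(s)-\psi(s)\bigr)\d s.
\]
The last term is the convolution of $u-\psi$ with an approximate identity, so $v\to u$ in $L^p(0,T;W^{1,p}(\Omega))$ as $h\to0$. Differentiation shows that
\begin{equation}\label{eq:ode}
   u-v\,=\,h\,(\partial_tv-\partial_t\psi),
\end{equation}
and $v$ is admissible in Lemma~\ref{lem:key}.

Write $b(u)-b(v)=\beta\,(u-v)$, with $\beta=b'(v)$ where $u=v$. Since $p\geq2$,
\begin{equation}\label{eq:beta}
   \tfrac12\abs{v}^{p-2}\,\leq\,\beta\,\leq\,(p-1)\bigl(\abs{u}+\abs{v}\bigr)^{p-2}.
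\end{equation}
The upper bound is the mean value theorem. For $u\neq v$, the lower bound is read off from
\[
   2\beta=\abs{u}^{p-2}+\abs{v}^{p-2}+\frac{(\abs{u}^{p-2}-\abs{v}^{p-2})(u^2-v^2)}{(u-v)^2}.
\]

By monotonicity, \eqref{eq:key} remains true with $A(\nabla v)$ in place of $A(\nabla u)$. We insert \eqref{eq:ode} in both terms and \emph{divide by $h$}:
\[
   \ont\Bigl(\beta\,(\partial_tv-\partial_t\psi)\,\partial_tv
   +\langle A(\nabla v),\partial_t\nabla v-\partial_t\nabla\psi\rangle\Bigr)\d x\d t\,\leq\,0.
\]
Here
\[
   (\partial_tv-\partial_t\psi)\,\partial_tv\geq\tfrac12\abs{\partial_tv}^2-\tfrac12\abs{\partial_t\psi}^2,
   \qquad
   \langle A(\nabla v),\partial_t\nabla v\rangle=\tfrac1p\,\partial_t\abs{\nabla v}^p.
\]
Discarding the non-negative term at $t=T$, we obtain
\begin{align*}
   \frac12\ont\beta\abs{\partial_tv}^2\d x\d t\,\leq\,{}&\frac1p\int\limits_\Omega\abs{\nabla\psi_0}^p\d x\\
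   &+\ont\Bigl(\tfrac12\beta\abs{\partial_t\psi}^2+\abs{\nabla v}^{p-1}\abs{\partial_t\nabla\psi}\Bigr)\d x\d t.
\end{align*}
The right-hand side stays bounded as $h\to0$, by \eqref{eq:data}, \eqref{eq:beta} and H\"older's inequality. Thus, by \eqref{eq:beta} again, the derivatives
\[
   \partial_t\bigl(\abs{v}^{\frac{p-2}{2}}v\bigr)=\tfrac p2\,\abs{v}^{\frac{p-2}{2}}\partial_tv
\]
are bounded in $L^2(\Omega_T)$. Since $\frac1q=\frac{p-2}{2p}+\frac12$, H\"older's inequality also bounds
\[
   \|\partial_tb(v)\|_{L^q(\Omega_T)}\,\leq\,(p-1)\,\|v\|_{L^p(\Omega_T)}^{\frac{p-2}{2}}\,
   \bigl\|\abs{v}^{\frac{p-2}{2}}\partial_tv\bigr\|_{L^2(\Omega_T)}.
\]
As $h\to0$, we have $b(v)\to b(u)$ in $L^q(\Omega_T)$ and $\abs{v}^{\frac{p-2}{2}}v\to\abs{u}^{\frac{p-2}{2}}u$ in $L^2(\Omega_T)$. The theorem follows by weak compactness.
\end{proof}

\section{Proof of the uniqueness}

What remains is the classical argument for solutions with time derivatives, see \cite{AL} and \cite[Section 2]{LPS}. We include it for completeness.

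\begin{theorem}\label{thm:main}
Let $p\geq2$ and let $\psi$ satisfy \eqref{eq:data}; in particular, $\psi$ may be any function in $C^2(\overline{\Omega_T})$. Then there is at most one weak solution with boundary values $\psi$.
\end{theorem}

\begin{proof}
Let $u_1$ and $u_2$ be two such solutions and set $z=b(u_1)-b(u_2)$. By Theorem~\ref{thm:time}, $z\in W^{1,q}(0,T;L^q(\Omega))$, and $z(0)=0$ by the initial condition. Subtracting the equations and integrating by parts in time, we get
\[
   \ont\bigl(\zeta\,\partial_tz+\langle A(\nabla u_1)-A(\nabla u_2),\nabla\zeta\rangle\bigr)\d x\d t\,=\,0
\]
for $\zeta\in C_0^\infty(\Omega_T)$, and by density for all $\zeta\in L^p(0,T;W^{1,p}_0(\Omega))$. Given $\delta>0$ and $t_1\in(0,T)$, take
\[
   \zeta=\min\bigl\{1,(u_1-u_2)^+/\delta\bigr\}\quad\text{for }t<t_1,\qquad \zeta=0\quad\text{for }t\geq t_1.
\]
The gradient term is non-negative by monotonicity. As $\delta\to0$, the function $\zeta$ converges boundedly to the indicator of the set $\{z>0,\ t<t_1\}$, since $b$ is strictly increasing. Consequently
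\[
   \int\limits_\Omega z^+(t_1)\d x-\int\limits_\Omega z^+(0)\d x
   \,=\int\limits_0^{t_1}\!\!\int\limits_\Omega\partial_t(z^+)\d x\d t\,\leq\,0.
\]
So $u_1\leq u_2$ almost everywhere, and exchanging the two solutions gives $u_1=u_2$.
\end{proof}

The same test function compares solutions with different data, and no gap between the boundary values is needed.

\begin{corollary}[\textsf{Comparison Principle}]
Let $u_1,u_2$ be weak solutions whose boundary values $\psi_1,\psi_2$ satisfy \eqref{eq:data} and $(\psi_1-\psi_2)^+\in L^p(0,T;W^{1,p}_0(\Omega))$. Then, for almost every $t$,
\[
   \int\limits_\Omega\bigl(b(u_1(t))-b(u_2(t))\bigr)^+\d x\,\leq\int\limits_\Omega\bigl(b(\psi_1(0))-b(\psi_2(0))\bigr)^+\d x.
\]
\end{corollary}

\begin{proof}
We have $0\leq(u_1-u_2)^+\leq\abs{u_1-\psi_1}+\abs{u_2-\psi_2}+(\psi_1-\psi_2)^+$. Hence $(u_1-u_2)^+\in L^p(0,T;W^{1,p}_0(\Omega))$, and the preceding proof applies with $z(0)=b(\psi_1(0))-b(\psi_2(0))$.
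\end{proof}

\noindent\textbf{Remark.} The initial values may also be prescribed separately from $\psi$. Suppose that $u_1,u_2$ satisfy (1) and (2) of Definition~\ref{def:sol} with the same $\psi$ as in \eqref{eq:data}, and that $z(t)=b(u_1(t))-b(u_2(t))\to0$ in $L^1(\Omega)$ as $t\to0+$. Section~\ref{sec:time} uses condition (3) only through \eqref{eq:integrated}. For almost every $t_0$, that identity holds for $u_j$ on $(t_0,T)$, with starting time $t_0$ and boundary values $\psi+u_j(t_0)-\psi(t_0)$. Thus $\partial_tb(u_j)\in L^q(\Omega\times(t_0,T))$, and the proof of Theorem~\ref{thm:main} shows that $\int_\Omega\abs{z(t)}\d x$ is non-increasing on $(0,T)$. Again $u_1=u_2$.

\end{document}
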